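\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\pen}{\mathsf{pen}}
\newcommand{\RSS}{\mathsf{RSS}}
\newcommand{\SHD}{\mathsf{SHD}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wG}{\widehat G}
\newcommand{\wT}{\widehat\Theta}
\newcommand{\wW}{\widehat W}
\newcommand{\wS}{\widehat\Sigma}
\newcommand{\tT}{\widetilde\Theta}
\newcommand{\tW}{\widetilde W}
\newcommand{\tmin}{\theta_{\min}}

\title{Inconsistency of information criteria for structure learning\\ with the Lasso in graphical models}
\author{Claude}
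\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Information criteria are the usual replacement for cross-validation when the Lasso is used to learn a graph, and they are commonly evaluated at the penalized estimate. We determine when this works. Let $s$ be the number of true edges and $a$ the charge per edge. Under standard conditions, the tuned graphical Lasso is consistent if and only if $a/s\to\infty$, and when $a/s\to0$ it makes order $s/a$ errors. The dimension does not enter this threshold. On a connected graph with $p$ nodes, BIC and the extended BIC therefore need more than $e^{Cp}$ samples for every $C$, although polylogarithmically many can suffice for a well-chosen regularization parameter. When $n=o(s)$, no charge works, even one chosen with knowledge of the data and the true graph. These results also cover non-Gaussian data. For neighborhood selection we prove a sharp finite-sample bound that holds at every sparsity level and without conditions on correlations, and we apply it to directed acyclic graphs.
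\end{abstract}

\section{Introduction}

An $\ell_1$-penalized method returns a path of graphs, and a tuning rule has to pick one. Tuning for prediction is known to be a poor choice \cite{mb,llw}. Lyu, Tai, Kolar and Aragam \cite{lyu} gave a finite-sample form of this fact for Gaussian neighborhoods of size $O(\log p)$. They asked which criterion should replace cross-validation and what happens for non-Gaussian data. Their experiments favor the extended Bayesian information criterion (EBIC).

An information criterion can be applied to a path in two ways. The \emph{refitted} version maximizes the likelihood again on each candidate graph. This is the version in \cite{fd} and in the experiments of \cite{lyu}. The \emph{plug-in} version uses the likelihood of the penalized estimate. This is how BIC was defined for the Lasso \cite{zht} and for penalized precision matrix estimation \cite{yl}, and it underlies the standard EBIC procedure of network psychometrics \cite{ef}. The two versions usually go by the same name.

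The theory of refitted criteria says that the charge per edge must outweigh the largest spurious effect, which is of order $\log p$. We show that plug-in criteria obey a different law:
\begin{quote}
\emph{A criterion evaluated at the Lasso fit is consistent only if it charges far more for one edge than there are edges in the graph.}
\end{quote}
No standard criterion meets this requirement on a large connected graph. In high dimensions, a charge that meets it prefers the empty graph to the true one.

\paragraph{Contributions}
\begin{enumerate}
\item We bound the probability that a plug-in criterion recovers a signed neighborhood. The bound holds for arbitrarily correlated designs and cannot be improved (Theorem~\ref{thm:ns}, Section~\ref{sec:main}).
\item For the graphical Lasso, we find the exact threshold for consistency and the order of the number of errors, for Gaussian and non-Gaussian data (Theorem~\ref{thm:gl}).
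\item We show that no choice of the charge, and no concave complexity penalty, recovers a graph with many more edges than samples (Theorem~\ref{thm:all}).
\item We deduce that plug-in BIC and EBIC fail on undirected and directed graphs (Corollaries~\ref{cor:ug} and~\ref{cor:dag}, Section~\ref{sec:gm}).
\end{enumerate}

\section{Information criteria and structure learning}
\label{sec:prelim}

Let $X\in\R^p$ be centered with covariance $\Sigma\succ0$. Its graph $G$ is the off-diagonal support of $\Theta^*=\Sigma^{-1}$, which for Gaussian $X$ is the conditional independence graph. We observe $n$ independent copies of $X$. Given a path of penalized estimates indexed by $\lambda>0$, a plug-in criterion is
\[
\IC(\lambda)=D(\lambda)+\pen(k(\lambda)).
\]
Here $D(\lambda)$ is minus twice the Gaussian log-likelihood of the estimate, $k(\lambda)$ is its number of nonzero coefficients or edges, and $\pen$ is nondecreasing. If $\pen(k)=ak$, we call $a$ the \emph{charge}. AIC has $a=2$ and BIC has $a=\log n$. EBIC adds $2\gamma\log p$ in regression and $4\gamma\log p$ for graphs, with $\gamma\ge0$ fixed.

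The mechanism is visible in an orthonormal regression with unit noise and $s$ strong signals. While the Lasso has the true support, its residual sum of squares is a constant plus $s\lambda^2$. Suppose the first two false variables enter at $\lambda_1>\lambda_2$. Admitting the first costs $a$ and improves the fit by $(s+1)(\lambda_1^2-\lambda_2^2)$, mostly because the true coefficients are shrunk less. The gap $\lambda_1^2-\lambda_2^2$ is of order one however many false variables there are \cite{lttt}. So the false variable is admitted when $s\gg a$.

\section{Related work}

Consistency of refitted EBIC is proved in \cite{cc} for regression and in \cite{fd} for decomposable graphs. For plug-in criteria, the known consistency results concern penalties with little bias, such as SCAD and the adaptive Lasso, or assume that the bias is negligible relative to the charge \cite{wll,ft,gao}. Simulations have shown inflated false positive rates for the EBIC-tuned graphical Lasso \cite{wr}. Thus shrinkage bias is a recognized concern. We know of no earlier result that gives the threshold, counts the errors, or rules out all charges at once.

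The negative results of \cite{mb,llw,lyu} concern penalties chosen to minimize prediction error. Ours concern rules that are computed from the data and were designed for selection.

The conditions we use for the graphical Lasso are of the type introduced by Ravikumar et al.\ \cite{rwry}, and our restricted estimator is their primal--dual witness. Counting large scores through Zaitsev's approximation \cite{zai} follows the multiple testing literature, for example \cite{liu}.

\section{Main results}
\label{sec:main}

We write $|\cdot|$ for the Euclidean norm, $\Phi$ for the standard normal distribution function, and $\bar\Phi=1-\Phi$.

\subsection{Neighborhood selection}

Regress one node on the others and condition on the design. Then $y=\bX\theta^*+\sigma z$, with $\bX\in\R^{n\times(p-1)}$ and $z\sim\mathcal N(0,I)$. Let $S$ be the support of $\theta^*$, with $1\le s=|S|\le p-2$, and let $q=\sign(\theta^*_S)$. The Lasso $\widehat\theta^\lambda$ minimizes $\frac12|y-\bX\theta|^2+\lambda\|\theta\|_1$. We assume that it is unique and that $\bX_{S\cup\{j\}}$ has full column rank for each $j\notin S$. Both hold almost surely for Gaussian designs with $n>s$ \cite{tib}.

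Let $\RSS(\lambda)=|y-\bX\widehat\theta^\lambda|^2$. We take $D=\RSS/\sigma^2$ if the variance is known and $D=n\log\RSS$ otherwise. The second form includes generalized cross-validation, for which $\pen(k)=-2n\log(1-k/n)$. Put $a=\pen(s+1)-\pen(s)$.

Let $\mathcal R$ be the event that some $\widehat\lambda$ with $\sign(\widehat\theta^{\widehat\lambda})=\sign(\theta^*)$ minimizes $\IC$ among all $\lambda$ with $k(\lambda)\le s+1$. Signed recovery over any larger candidate set implies $\mathcal R$. Write $x^\perp$ for the component of $x$ orthogonal to the columns of $\bX_S$, and define
\[
u=\bX_S(\bX_S^\top\bX_S)^{-1}q,\qquad
\eta=\min\Big\{1,\max_{j\notin S}|\bX_j^\top u|\Big\},\qquad
s_{\rm eff}=\frac{|u|^2\min_{j\notin S}|\bX_j^\perp|^2}{(1+\eta)^2}.
\]
For an orthonormal design, $\eta=0$ and $s_{\rm eff}=s$. Let $\pi$ be the probability that least squares on $S$, or on some $S\cup\{j\}$, gives a wrong sign to a variable in $S$. It tends to zero as the signals grow.

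\begin{theorem}\label{thm:ns}
If the variance is known, then with $g=a/(1+s_{\rm eff})$,
\begin{equation}\label{eq:ns}
\Pr(\mathcal R)\le\Phi(\sqrt g)-\bar\Phi\Big(\frac{1+\eta}{1-\eta}\sqrt g\Big)+\pi ,
\end{equation}
where the middle term is read as zero if $\eta=1$. If the variance is unknown, \eqref{eq:ns} holds with $g=a\{2/(1+s_{\rm eff})+6\log(np)/n\}$ and $e^{-n/8}+(np)^{-2}$ added to the right side.
\end{theorem}

For $\eta=0$ and known variance, the bound is $\Pr(\chi_1^2\le a/(1+s_{\rm eff}))+\pi$. By the calculation in Section~\ref{sec:prelim} with $\lambda_2=0$, it is attained in the strong-signal limit by an orthonormal design with one false variable. Correlations among the false variables do not appear in the bound.

\begin{corollary}\label{cor:ns}
Let the data be Gaussian, with $\Sigma$ of bounded condition number $\kappa$. Suppose $s\log(np)=o(n)$ and $n\min_{i\in S}(\theta_i^*)^2/\log(np)\to\infty$. For either form of $D$:
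\begin{enumerate}
\item[(a)] If $a=O(s)$, then $\limsup\Pr(\mathcal R)<1$.
\item[(b)] If $a=o(s)$ and $\max_{j\notin S}|\Sigma_{jS}\Sigma_{SS}^{-1}q|\le1-\alpha$ for a fixed $\alpha>0$, then $\Pr(\mathcal R)\to0$.
\end{enumerate}
\end{corollary}

\subsection{The graphical Lasso}

Now let $s\ge1$ be the number of edges of $G$ and $d$ its maximum degree. Let $\tmin$ be the smallest $|\Theta^*_{ij}|$ over edges, and $\mu=\max_{i\ne j}|\Sigma_{ij}|$. With $\wS$ the sample second-moment matrix, the graphical Lasso \cite{yl,fht} is
\[
\wT_\lambda=\arg\min_{\Theta\succ0}\ f(\Theta)+\lambda\sum_{i\ne j}|\Theta_{ij}|,\qquad f(\Theta)=\tr(\wS\Theta)-\log\det\Theta .
\]
Its graph is $\wG_\lambda$, with $|\wG_\lambda|$ edges, and $D(\lambda)=nf(\wT_\lambda)$. Let $\SHD(\lambda)$ be the number of false plus missing edges. We minimize $\IC$ over $\{\lambda>0:|\wG_\lambda|\le\bar k\}$ for a cap $\bar k\in[2s,\infty]$.

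Let $\mathcal P$ be the projection of symmetric matrices onto those supported on the edges and the diagonal. Let $\mathcal H(M)=\mathcal P(\Sigma M\Sigma)$, viewed as an operator on the range of $\mathcal P$, and put
\[
\mathcal A(M)=(I-\mathcal P)\big(\Sigma\,\mathcal H^{-1}(\mathcal PM)\,\Sigma\big).
\]
Let $Q$ be the off-diagonal sign matrix of $\Theta^*$. We consider sequences of models that satisfy the following, for fixed $K\ge1$ and $\alpha\in(0,1]$.
\begin{enumerate}
\item[(A1)] $\Sigma\succeq I/K$, the absolute row sums of $\Sigma$ are at most $K$, and $\|\mathcal H^{-1}M\|_{\max}\le K\|M\|_{\max}$.
\item[(A2)] $\|\mathcal A(Q)\|_{\max}\le1-\alpha$.
\item[(A3)] $p\to\infty$, $d\le\sqrt p$, $n\ge d^2\log^4p$, and $n\tmin^2/\log p\to\infty$.
\item[(A4)] For every symmetric $A$, the variable $X^\top AX-\tr(\Sigma A)$ has variance at least $\|A\|_F^2/K$ and sub-exponential norm at most $K\|A\|_F$.
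\end{enumerate}
These conditions are favorable: under them the path contains $G$ with probability tending to one. Conditions (A1) and (A2) hold for any bounded-degree graph when $\Theta^*$ has unit diagonal and edge weights below a small constant. Given (A1), Gaussian data satisfy (A4) after enlarging $K$. By the Hanson--Wright inequality, so does $X=\Sigma^{1/2}Z$ when the $Z_i$ are independent, standardized and uniformly sub-Gaussian, with $\operatorname{Var}(Z_i^2)$ bounded below.

Below, $c$ and $C$ are positive constants that depend only on $K$ and $\alpha$. Put $\bar\theta=\min\{\tmin,1/d\}$.

\begin{theorem}\label{thm:gl}
Assume (A1)--(A4), and let $\pen(k)=ak$ with $a=a_n\ge1$.
\begin{enumerate}
\item[(a)] If $s/a\to\infty$, then with probability tending to one every minimizer $\widehat\lambda$ of $\IC$ satisfies
\[
\SHD(\widehat\lambda)\ge c\min\{s/a,\ n/\log p\}.
\]
\item[(b)] If $s/a\not\to0$, the probability that some minimizer yields $G$ does not tend to one.
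\item[(c)] If $\bar k\le Ks$, $s\log p=o(n)$ and $a=o(n\bar\theta^2)$, then a minimizer exists with probability tending to one, and $\SHD(\widehat\lambda)=O_P(s/a)$ uniformly over minimizers.
\end{enumerate}
In particular, under the conditions of (c), the criterion is consistent if and only if $a/s\to\infty$, and it makes $\Theta_P(s/a)$ errors when $a/s\to0$.
\end{theorem}

One might try to repair the criterion by raising $a$ or by changing the shape of $\pen$. In high dimensions this does not help.

\begin{theorem}\label{thm:all}
Assume (A1)--(A4), $s\to\infty$, and let $l=l_n\to\infty$ be integers. With probability tending to one, every nondecreasing $\pen$ for which some minimizer yields $G$ satisfies
\begin{equation}\label{eq:two}
\pen(s+l)-\pen(s)\ge cs\qquad\text{and}\qquad\pen(s)-\pen(0)\le Cn\mu^2s .
\end{equation}
Consequently, if $n\mu^2=o(s)$, then with probability tending to one no linear or concave nondecreasing $\pen$ selects $G$.
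\end{theorem}

The event in Theorem~\ref{thm:all} does not depend on $\pen$, so the penalty may be chosen after seeing both the data and $G$. The sample size in the theorem is also sharp. Suppose that $d$ is bounded, $\mu\asymp\tmin$, $s\log p=o(n)$ and $\bar k=2s$. Then Theorem~\ref{thm:gl}(c) provides a consistent charge as soon as $n\mu^2/s\to\infty$.

\begin{remark}
A penalty of arbitrary shape can succeed only by being tailored to $s$. If $n=o(m)$ and $l$ grows slowly, a given $\pen$ satisfies \eqref{eq:two} for only $o(m)$ values of $s\in[m,2m]$. Indeed, up to the largest such value $\pen$ rises by $O(nm)$, so at most $l+O(ln)$ values satisfy the first inequality.
\end{remark}

\section{Application to graphical models}
\label{sec:gm}

\subsection{Undirected graphs}

A graph without isolated nodes has $s\ge p/2$, and $\mu\le K$ by (A1). Theorems~\ref{thm:gl} and~\ref{thm:all} therefore give the following.

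\begin{corollary}\label{cor:ug}
Assume (A1)--(A4) and that $G$ has no isolated nodes.
\begin{enumerate}
\item[(a)] For every fixed $\gamma\ge0$, plug-in EBIC is consistent only if $(\log n)/p\to\infty$. If $\log n=o(p)$, it recovers $G$ with probability tending to zero.
\item[(b)] If $n=o(p)$, then with probability tending to one there is no value of $\gamma\geq0$ for which it recovers $G$.
\end{enumerate}
\end{corollary}

For a chain with small constant edge weights, $\log^4p$ samples, up to a constant, put the true graph on the path. Plug-in EBIC needs more than exponentially many in $p$ to find it.

The threshold also has a positive side. If $s=o(\log n)$, $\tmin$ is bounded below and $\bar k=2s$, then Theorem~\ref{thm:gl}(c) shows that ordinary BIC is consistent under (A1)--(A4). This allows $p$ to grow faster than every power of $n$.

\subsection{Directed acyclic graphs}

Consider a Gaussian structural equation model with a known ordering. Each node is regressed on its predecessors and tuned \emph{separately}, with either form of $D$. Separate tuning keeps the relevant sparsity small, but now all the regressions have to succeed.

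\begin{corollary}\label{cor:dag}
Let $\Sigma$ have bounded condition number $\kappa$, let all in-degrees be at most $n/8$, and let the smallest edge weight $\tmin$ satisfy $n\tmin^2/\log(np)\to\infty$. Suppose that $m$ nodes each have at least $d_0\ge1$ parents and a predecessor that is not a parent, where $d_0\log(np)=o(n)$. If the increments of the penalties are at most $a>0$, then the signed DAG is recovered with probability at most
\[
\exp\Big\{-m\,\bar\Phi\big(\sqrt{66\kappa a/d_0}\big)\Big\}+o(1).
\]
\end{corollary}

If $a=O(\log p)$, $m\ge p/2\to\infty$ and $d_0$ is a large enough constant, the bound tends to zero. So nodewise EBIC fails on DAGs of bounded in-degree when $n$ is polynomial in $p$.

\section{Proof overview}

\paragraph{Neighborhood selection.}
The argument in Section~\ref{sec:prelim} needs a gap between the first two false entries. With correlated columns, the second may follow the first almost at once. We therefore look for \emph{any} point on the path with one false variable and a sufficiently better fit.

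The noise vectors for which no false variable enters at level $\lambda$ form a polyhedron. We take a noise vector, dilate the polyhedron until its boundary reaches the vector, and push the vector out along the normal of its facet until its squared length has grown by $g$. The new vector has the desired point on its path. This map turns out to be injective, so a change of variables gives the Gaussian measure of its image.

\paragraph{The graphical Lasso.}
Each non-edge $e$ has an approximate entry time $T_e$. The number of entry times above $\lambda$ changes by a constant factor when $\lambda$ moves by $h=(n\log p)^{-1/2}$. A perturbation argument shows that the number of false edges is comparable to this count. A convexity argument shows that each step of size $h$ improves the fit by order $s$. The criterion thus keeps lowering $\lambda$ until one step brings in about $s/a$ false edges.

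\section{Conclusion}

For plug-in criteria, consistency is governed by the number of true edges and not by the number of candidate edges. The usual charges are too small on graphs of realistic size, and no charge is adequate once the edges greatly outnumber the samples. Our results do not apply to refitted criteria, and they show that refitting, or some other removal of the bias, is essential. We have not determined the number of errors when $s/a\gg n/\log p$, and we have not treated correlation matrices as input.

\appendix

\section{Proof of Theorem~\ref{thm:ns}}

Rescale so that $\sigma=1$. Let $H$ be the orthogonal complement of the columns of $\bX_S$. The vector $r=y^\perp$ is standard Gaussian on $H$. Let $\mathcal X=\{\pm\bX_j:j\notin S\}$ and $c_x=1-x^\top u$. If the Lasso has the true signs at $\widehat\lambda$, the KKT conditions show that its residual is $r+\widehat\lambda u$ and that
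\begin{equation}\label{eq:kkt}
x^\top r\le\widehat\lambda c_x\qquad\text{for all }x\in\mathcal X .
\end{equation}
If $\eta=1$, some $c_x\le0$. Then $\mathcal R$ fails on $F=\{r:x^\top r>0\}$, which has probability $1/2\ge\bar\Phi(\sqrt g)$. From now on let $\eta<1$, so that $c_x\in[1-\eta,1+\eta]$.

\subsection{An injective map}

Put $e_x=x^\perp/|x^\perp|$ and $w_x=|x^\perp|/c_x$. For $v\in H$ let
\[
\ell(v)=\max_{x\in\mathcal X}\frac{x^\top v}{c_x}=\max_{x\in\mathcal X}w_x\,e_x^\top v .
\]
Almost surely $\ell(v)>0$. Let $x(v)$ be the first maximizer in a fixed order, and let $Z(v)=e_{x(v)}^\top v>0$. For $g>0$ define, on $\{\ell>0\}$,
\[
\Psi(v)=v+\Big(\sqrt{Z(v)^2+g}-Z(v)\Big)e_{x(v)} ,\qquad\text{so that}\quad|\Psi(v)|^2=|v|^2+g .
\]

\begin{lemma}\label{lem:map}
The map $\Psi$ is injective. Its image $F$ has Gaussian measure at least $\bar\Phi(\sqrt g)+\bar\Phi(\sqrt g/\beta)$, where $\beta=(1-\eta)/(1+\eta)$.
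\end{lemma}

\begin{proof}
Suppose $\Psi(v)=\Psi(v')=r$, so that $|v|=|v'|$. Put $\Delta=v'/\ell(v')-v/\ell(v)$. For $x=x(v)$ we have $x^\top v/\ell(v)=c_x\ge x^\top v'/\ell(v')$. Hence $\langle r-v,\Delta\rangle\le0$, and by symmetry $\langle r-v',\Delta\rangle\ge0$. Subtracting and using $|v|=|v'|$,
\[
0\ge\langle v'-v,\Delta\rangle=\tfrac12\big(\ell(v)^{-1}+\ell(v')^{-1}\big)|v-v'|^2 .
\]
Thus $v=v'$.

On each cell $\{x(v)=x\}$, the map changes only the coordinate along $e_x$ and has Jacobian $Z/\sqrt{Z^2+g}$. By injectivity, the measure of $F$ is $\E\,\psi(Z(v))$ for standard Gaussian $v$, where $\psi(t)=e^{-g/2}t/\sqrt{t^2+g}$ is increasing.

Let $x_*$ maximize $w_x$, and put $\zeta=e_{x_*}^\top v\sim\mathcal N(0,1)$. Since $w_{-x_*}\ge\beta w_{x_*}$,
\[
Z(v)=\ell(v)/w_{x(v)}\ge\ell(v)/w_{x_*}\ge\max\{\zeta,-\beta\zeta\}.
\]
The substitution $t'=\sqrt{t^2+g}$ gives $\E\psi(|\zeta|)=2\bar\Phi(\sqrt g)$. The same identity at $g/\beta^2$ gives $\E\psi(\beta|\zeta|)\ge2\bar\Phi(\sqrt g/\beta)$. Averaging the two proves the claim.
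\end{proof}

\subsection{The criterion fails on the image}

Suppose that $r=\Psi(v)$, that $\mathcal R$ holds with $\widehat\lambda$, and that the least squares signs in the definition of $\pi$ are correct. Write $x=x(v)=\pm\bX_j$, $e=e_x$, $w=w_x$, $Z=Z(v)$ and $Z'=e^\top r=\sqrt{Z^2+g}$. Put $\lambda=wZ=\ell(v)$ and $\lambda'=wZ'$. By \eqref{eq:kkt}, $\widehat\lambda\ge\lambda'$.

A convex combination of $\widehat\theta^{\widehat\lambda}$ and least squares on $S$ gives a vector $\theta^{(1)}$ with the true signs and residual $r+\lambda'u$. Let $\theta^{(2)}$ be least squares on $S\cup\{j\}$. It has signs $q$ on $S$, a positive coefficient on $x$, and residual $r-Z'e$. The vector
\[
\theta=(Z/Z')\,\theta^{(1)}+(1-Z/Z')\,\theta^{(2)}
\]
has the same signs as $\theta^{(2)}$ and has residual $v+\lambda u$. We have $\bX_S^\top(v+\lambda u)=\lambda q$. Since $\lambda=\ell(v)$, we also have $x'^\top(v+\lambda u)\le\lambda$ for all $x'\in\mathcal X$, with equality at $x$. So $\theta=\widehat\theta^\lambda$, and $k(\lambda)=s+1$.

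Let $R=|r|^2+\lambda'^2|u|^2\le\RSS(\widehat\lambda)$. Then
\[
R-\RSS(\lambda)=g(1+w^2|u|^2),\qquad w^2|u|^2\ge s_{\rm eff}.
\]
With known variance, $\mathcal R$ forces $g\le a/(1+s_{\rm eff})$. With unknown variance it forces $n\log(R/\RSS(\lambda))\le a$. Then $R-\RSS(\lambda)\le aR/n$, and therefore
\[
g\le\frac an\Big(\frac{|r|^2}{1+s_{\rm eff}}+Z'^2\Big).
\]
Outside an event of probability $e^{-n/8}+(np)^{-2}$, we have $|r|^2\le2n$ and $\max_x(e_x^\top r)^2\le6\log(np)$.

So for any $g$ above the value in the theorem, $\mathcal R$ and $\{r\in F\}$ are disjoint outside the stated exceptional events. Apply Lemma~\ref{lem:map} and let $g$ decrease to that value. \qed

\subsection{Proofs of Corollaries~\ref{cor:ns} and~\ref{cor:dag}}

Let $\sigma_-$ and $\sigma_+$ be the extreme eigenvalues of $\Sigma$, and let $s\le n/8$. The squared residual of one column regressed on at most $s$ others stochastically dominates $\sigma_-\chi^2_{n-s}$. Hence, with probability $1-O(p^2e^{-cn})$, both of the following hold:
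\begin{itemize}
\item in $S$ and in each $S\cup\{j\}$, every column has squared residual at least $n\sigma_-/4$ on the others;
\item $|\bX_Sq|^2\le2ns\sigma_+$.
\end{itemize}
Since $u^\top\bX_Sq=s$, we then have $|u|^2\ge s/(2n\sigma_+)$ and $s_{\rm eff}\ge s/(32\kappa)$. Also $\sigma^2\le\sigma_+$, so $\pi\le p^2\exp\{-n\min_{i\in S}(\theta_i^*)^2/(8\kappa)\}$.

In Corollary~\ref{cor:ns}, this gives $g\le65\kappa a/s$ for large $n$, which proves (a). Given $\bX_S$, the variable $\bX_j^\top u$ is Gaussian with mean $\Sigma_{jS}\Sigma_{SS}^{-1}q$ and variance at most $\sigma_+|u|^2$. Moreover $|u|^2$ is distributed as $q^\top\Sigma_{SS}^{-1}q/\chi^2_{n-s+1}$, so this variance is $O_P(s/n)$. Hence $\eta\le1-\alpha+o_P(1)$ in (b), and \eqref{eq:ns} tends to zero.

For Corollary~\ref{cor:dag}, take $g=66\kappa a/d_0$. For each of the $m$ nodes, consider the event that its scaled residual $r$ lies in its set $F$. This event is determined by the node and its predecessors. Given the predecessors, it has probability at least $\bar\Phi(\sqrt g)$. Conditioning successively along the ordering, the probability that none of these events occurs is at most $(1-\bar\Phi(\sqrt g))^m$. If one occurs, that node fails unless one of the exceptional events above occurs. Their probabilities sum to $o(1)$ over all nodes. \qed

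\section{Proofs of Theorems~\ref{thm:gl} and~\ref{thm:all}}

All statements are for large $p$. Put
\[
\rho=\sqrt{\frac{\log p}n},\qquad h=\frac1{n\rho}=\frac\rho{\log p},\qquad\delta=\frac1{\sqrt{\log p}},\qquad\bar\lambda=c_0\bar\theta ,
\]
where $c_0$ is a small constant. By (A3), $\bar\lambda/\rho\to\infty$ and $d\rho^2\le\delta h$. Let $U=\wS-\Sigma$. By (A4) and Bernstein's inequality, the event $\mathcal E=\{\|U\|_{\max}\le C_0\rho\}$ has probability tending to one for a suitable $C_0$. On $\mathcal E$ the graphical Lasso exists and is unique \cite[Lemma~3]{rwry}.

For a non-edge $e$, define
\[
\xi_e=(U-\mathcal AU)_e,\qquad b_e=(\mathcal AQ)_e,\qquad T_e=\frac{|\xi_e|}{1+\sign(\xi_e)b_e}.
\]
By (A1), $\|\mathcal AM\|_{\max}\le K^3\|M\|_{\max}$. So on $\mathcal E$ all $T_e\le C_1\rho/2$ for a constant $C_1\ge1$. Put
\[
J(\lambda)=\#\{e:T_e>\lambda\},\qquad Y(\lambda)=h^{-2}\sum_e(T_e-\lambda+2h)_+^2 .
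\]
Call $\lambda$ \emph{regular} if the eigenvalues of $\wT_\lambda$ lie in $[1/(4K),4K]$.

\subsection{Three lemmas}

The following lemmas are proved in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:fit}
$D$ is nondecreasing. If $\lambda'<\lambda$ are regular, then
\[
cn\lambda'(\lambda-\lambda')|\wG_\lambda|\le D(\lambda)-D(\lambda')\le Cn\lambda(\lambda-\lambda')|\wG_{\lambda'}| .
\]
\end{lemma}

\begin{lemma}\label{lem:err}
On $\mathcal E$, the following hold for all $0<\lambda\le\bar\lambda$. Let $F$ be the set of false edges of $\wG_\lambda$.
\begin{enumerate}
\item[(i)] If $Y(\lambda)\le n$, then $\lambda$ is regular and $\SHD(\lambda)\le CY(\lambda)$. In particular, $\wG_\lambda=G$ for $C_1\rho\le\lambda\le\bar\lambda$.
\item[(ii)] If $|F|\le cn/\log p$, then $\lambda$ is regular, at most $|F|/2$ true edges are missing, and
\begin{equation}\label{eq:energy}
\sum_e(T_e-\lambda-h)_+^2\le C\sum_{e\in F}(T_e-\lambda+h)_+^2 .
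\end{equation}
\item[(iii)] For each fixed $A>0$ there is $B$ with this property. If all $T_e\le\lambda+Ah$ and at most one exceeds $\lambda-Bh$, then $|F|\le1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:count}
There is a continuous decreasing function $\nu$ on $[0,\infty)$, with $\nu(0)\ge p^2/4$ and limit zero, such that $1/p\le\nu(\lambda)\le p^{7/4}$ implies $\lambda\asymp\rho$. Uniformly for $\lambda$ and $\lambda+xh$ between fixed positive multiples of $\rho$, with $x\ge0$,
\begin{gather*}
e^{-Cx}\le\nu(\lambda+xh)/\nu(\lambda)\le e^{-cx},\qquad
|\E J(\lambda)-\nu(\lambda)|\le C\delta\nu(\lambda)+p^{-2},\\
\E[J(\lambda)(J(\lambda)-1)]\le(1+C\delta)\nu(\lambda)^2+C\delta\nu(\lambda)+p^{-2}.
\end{gather*}
\end{lemma}

When $\nu(\lambda)\ge1$, Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr\big(|J(\lambda)/\nu(\lambda)-1|>1/2\big)\le C\big(\delta+1/\nu(\lambda)\big).
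\end{equation}
For $1\le N\le s\le p^{3/2}$, define $\lambda_0\asymp\rho$ by $\nu(\lambda_0)=N$. We have $Y(\lambda)\le\sum_{i\ge0}(2i+1)J(\lambda+(i-2)h)$. On $\mathcal E$, only the $O(\log p)$ terms with argument at most $C_1\rho$ can be nonzero. Hence, for fixed $A\ge0$,
\begin{equation}\label{eq:Y}
\E[Y(\lambda_0+Ah)\mathbf 1_{\mathcal E}]\le Ce^{-cA}N+o(1).
\end{equation}

\subsection{Lower bounds}

\begin{lemma}\label{lem:core}
There are constants $c_1,c_2,c_3,C_2>0$ such that, if $N\to\infty$ and $N\le c_1\min\{s,n/\log p\}$, then with probability tending to one:
\begin{enumerate}
\item[(i)] every $\lambda\le\lambda_0$ gives at least $c_2N$ false edges;
\item[(ii)] $\lambda_0$ and $\lambda_0-h$ are regular, and each has $\SHD\le C_2N\le s/2$;
\item[(iii)] $D(\lambda)-D(\lambda_0-h)\ge c_3s$ for every $\lambda\ge\lambda_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $\sum_{i\ge-3}(i+4)^3J(\lambda_0+ih)$. For fixed $i_0$, \eqref{eq:cheb} bounds the terms with $i\le i_0$ by $CN$ in total, with probability tending to one and with $C$ independent of $i_0$. By Markov's inequality, the remaining terms exceed $N$ with probability at most $C\sum_{i>i_0}(i+4)^3e^{-ci}+o(1)$. Since $i_0$ is arbitrary, the sum is at most $CN$ with probability tending to one. Together with \eqref{eq:cheb}, this gives
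\[
J(\lambda_0+2h)\ge cN,\qquad Y(\lambda_0-h)\le CN,\qquad\sum_e(T_e-\lambda_0)_+^4\le CNh^4 .
\]
Part (ii) follows from Lemma~\ref{lem:err}(i) when $c_1$ is small. Part (iii) follows from Lemma~\ref{lem:fit}, because $n(\lambda_0-h)h\asymp1$ and $|\wG_{\lambda_0}|\ge s/2$.

For (i), let $\lambda=\lambda_0-Lh$ with $L\ge0$, and let $k$ be its number of false edges. If $k>cn/\log p$, we are done. Otherwise \eqref{eq:energy} applies. Its left side is at least $cN(L+1)^2h^2$. By the Cauchy--Schwarz inequality, its right side is at most $C\{k(L+1)^2+\sqrt{kN}\}h^2$. Hence $k\ge c_2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gl}(a)]
Take $N=\epsilon\min\{s/a,n/\log p\}$ with a small constant $\epsilon$. The value $\lambda_0-h$ is a candidate. If $\SHD(\lambda)<c_2N$, then $\lambda>\lambda_0$ and
\[
\IC(\lambda)-\IC(\lambda_0-h)\ge c_3s-a(c_2+C_2)N>0 .
\]
So $\lambda$ is not a minimizer.
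\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gl}(b)]
Pass to a subsequence on which $a=O(s)$. Fix a large $A$, and take $B$ from Lemma~\ref{lem:err}(iii). Choose $\lambda_+$ with $\nu(\lambda_+)=\epsilon$, and put $\lambda_-=\lambda_+-(A+B)h$. Since $\mathbf 1\{J\ge1\}\ge J-J(J-1)$, Lemma~\ref{lem:count} gives
\[
\Pr\big(J(\lambda_+)\ge1,\ J(\lambda_-)\le1\big)\ge\epsilon-\epsilon^2-e^{2C(A+B)}\epsilon^2-o(1).
\]
This is bounded away from zero for a small fixed $\epsilon$.

On this event and $\mathcal E$, let $T=\max_eT_e\asymp\rho$. By Lemma~\ref{lem:err}(ii) and (iii), the values $T-h$ and $T-Ah$ are regular, miss no true edge, and have at most one false edge. By \eqref{eq:energy} with $F=\emptyset$, every $\lambda$ with $\wG_\lambda=G$ satisfies $\lambda\ge T-h$. For such $\lambda$, Lemma~\ref{lem:fit} gives
\[
\IC(\lambda)-\IC(T-Ah)\ge c(A-1)s-a ,
\]
which is positive for large $A$.
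\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply Lemma~\ref{lem:core} with $N=\min\{l/C_2,c_1s,c_1n/\log p\}$. A minimizer $\widehat\lambda$ that yields $G$ exceeds $\lambda_0$. Comparing it with $\lambda_0-h$ gives the first inequality in \eqref{eq:two}.

At $\lambda_{\max}=\max_{i\ne j}|\wS_{ij}|$, the estimate is $\operatorname{diag}(\wS)^{-1}$, so $\lambda_{\max}$ is regular. Since $\wG_{\bar\lambda}=G$ is not empty, $\lambda_{\max}\ge\bar\lambda\gg\rho$. As $|\lambda_{\max}-\mu|\le C_0\rho$, it follows that $\lambda_{\max}\le2\mu$ and $n\mu^2\to\infty$. Comparing $\widehat\lambda$ with $\lambda_{\max}$ and using Lemma~\ref{lem:fit},
\[
\pen(s)-\pen(0)\le D(\lambda_{\max})-D(\lambda_0)\le Cn\mu^2s .
\]

If $\pen$ is concave, then $\pen(s+l)-\pen(s)\le l(\pen(s)-\pen(0))/s$. So \eqref{eq:two} gives $cs\le Cln\mu^2$. When $n\mu^2=o(s)$, this is false for $l=\lceil(s/(n\mu^2))^{1/2}\rceil$.
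\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:gl}(c)]
Work on $\mathcal E$. By Lemmas~\ref{lem:fit} and~\ref{lem:err}(i), $D(\bar\lambda)-D(\bar\lambda/2)\ge cn\bar\lambda^2s>as$. So $\bar\lambda/2$ beats every $\lambda\ge\bar\lambda$. Lemma~\ref{lem:err}(ii) applies to every candidate $\lambda\le\bar\lambda$, because $\bar k=o(n/\log p)$.

Let $N=\max\{s/a,1\}$ and fix $\epsilon>0$. By \eqref{eq:Y}, \eqref{eq:cheb} and Lemma~\ref{lem:err}(i), there are constants $A$ and $x_0$ such that the following hold with probability at least $1-\epsilon-o(1)$:
\begin{itemize}
\item $Y(\lambda_0)\le AN$, and $\lambda_1=\lambda_0+Ah$ has $\SHD(\lambda_1)<N$;
\item $J(\lambda_0-xh)\ge\frac12Ne^{cx}$ for every power of two $x\in[x_0,\sqrt{\lambda_0/h}]$.
\end{itemize}
The second item uses a union bound over $O(\log\log p)$ values, and $\delta\log\log p\to0$. The first item gives $\SHD(\lambda_1)\le s/a\le s$, since $\SHD$ is an integer. So $\lambda_1$ is a candidate.

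Let $\lambda=\lambda_0-Lh\in(0,\bar\lambda]$, with $L\in\R$, be a candidate with $\IC(\lambda)\le\IC(\lambda_1)$. Let $k$ be its number of false edges. By Lemmas~\ref{lem:fit} and~\ref{lem:err}(ii),
\begin{equation}\label{eq:k}
ak/2\le a(|\wG_\lambda|-s)\le s+D(\lambda_1)-D(\lambda)\le s+Cs(A+L)_+ .
\end{equation}
Suppose $L\ge\max\{16,4x_0^2\}$, and choose a power of two $x\in(\sqrt L/2,\sqrt L]$. The left side of \eqref{eq:energy} is at least $J(\lambda_0-xh)L^2h^2/4$. Its right side is at most $C\{kL^2+Y(\lambda_0)\}h^2$. With \eqref{eq:k}, this yields
\[
e^{c\sqrt L/2}\le C(1+A+L).
\]
Hence $L\le L_0$ for a constant $L_0$ that depends on $\epsilon$. Now \eqref{eq:k} gives $\SHD(\lambda)\le3k/2\le C_\epsilon s/a$.

Finally, $\wT_\lambda$ is continuous in $\lambda$, so $|\wG_\lambda|$ and $\IC$ are lower semicontinuous. The search has been confined to a compact subset of $(0,\infty)$, so a minimizer exists.
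\end{proof}

\section{Omitted proofs}
\label{sec:omitted}

Write $\wW_\lambda=\wT_\lambda^{-1}$. The KKT conditions are $\wW_\lambda-\wS=\lambda Z$, where $Z_{ii}=0$, $|Z_{ij}|\le1$, and $Z_{ij}=\sign((\wT_\lambda)_{ij})$ on selected edges.

\subsection{Proof of Lemma~\ref{lem:fit}}

Let $\Theta,W,t$ be the estimate, its inverse and its off-diagonal $\ell_1$ norm at $\lambda$. Use primes for the same objects at $\lambda'$. Optimality at the two values gives
\[
\lambda'(t'-t)\le f(\Theta)-f(\Theta')\le\lambda(t'-t).
\]
So $t'\ge t$, and $D$ is nondecreasing. The KKT conditions give
\[
I:=\langle\Theta-\Theta',W'-W\rangle\le(\lambda-\lambda')(t'-t).
\]
By regularity and the identity $\Theta-\Theta'=\Theta(W'-W)\Theta'$, we have $I\ge c\|W-W'\|_F^2$. In the same way, $I\ge c\|\Theta-\Theta'\|_F^2$.

On each edge $e$ of $\wG_\lambda$, we have $|W_e-\wS_e|=\lambda$ and $|W'_e-\wS_e|\le\lambda'$. Thus $\|W-W'\|_F^2\ge|\wG_\lambda|(\lambda-\lambda')^2$, and $t'-t\ge c|\wG_\lambda|(\lambda-\lambda')$.

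Conversely, $t'-t\le(2|\wG_{\lambda'}|)^{1/2}\|\Theta-\Theta'\|_F\le C\{|\wG_{\lambda'}|(\lambda-\lambda')(t'-t)\}^{1/2}$. Hence $t'-t\le C|\wG_{\lambda'}|(\lambda-\lambda')$. \qed

\subsection{Proof of Lemma~\ref{lem:err}}

\paragraph{The restricted estimator.}
Let $\Delta$ be in the range of $\mathcal P$, with $\|\Delta\|_{\max}\le t:=2K(C_0\rho+\lambda)$. For small $c_0$, we have $K(d+1)t\le1/2$ and $t\le\tmin/2$. The Neumann series gives
\[
(\Theta^*+\Delta)^{-1}=\Sigma-\Sigma\Delta\Sigma+R(\Delta),\qquad\|R(\Delta)\|_{\max}\le Cdt^2 .
\]
By (A1), and again for small $c_0$, the map $\Delta\mapsto-\mathcal H^{-1}\mathcal P(U+\lambda Q-R(\Delta))$ sends this ball into itself. Let $\Delta$ be a Brouwer fixed point, and put $\tT=\Theta^*+\Delta$ and $\tW=\tT^{-1}$.

Then $\tT$ has the true signs, its edge weights are at least $\tmin/2$ in absolute value, and its eigenvalues lie in $[1/(2K),2K]$. Moreover $\mathcal P(\tW-\wS)=\lambda Q$, and on non-edges
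\[
(\wS-\tW)_e=\xi_e-\lambda b_e+O\big(d(\rho+\lambda)^2\big).
\]

\paragraph{Violations of the KKT conditions.}
By (A2), $\chi_e=1+\sign(\xi_e)b_e$ lies in $[\alpha,2-\alpha]$. Taking $\sign(0)=1$ here,
\[
|\xi_e-\lambda b_e|-\lambda=\max\big\{\chi_e(T_e-\lambda),\,-|\xi_e|-(2-\chi_e)\lambda\big\}.
\]
If $\lambda\le C_1\rho$, the remainder above is $O(\delta h)$, hence at most $\alpha h/2$. If $\lambda>C_1\rho$, it is at most $\alpha\lambda/4\le\alpha(\lambda-T_e)/2$ for small $c_0$. Put $m_e=|(\wS-\tW)_e|-\lambda$ and $V_e=(m_e)_+$. In both cases,
\begin{gather}
\alpha(T_e-\lambda-h)_+\le V_e\le2(T_e-\lambda+h)_+ ,\label{eq:V}\\
m_e\le-\tfrac\alpha2(\lambda-T_e)\quad\text{if }T_e\le\lambda-h.\label{eq:slack}
\end{gather}

\paragraph{Perturbation.}
Drop the subscript $\lambda$, and expand $\langle\wT-\tT,\tW-\wW\rangle$ entrywise. Diagonal entries contribute zero. True edges contribute nonpositively, by monotonicity of the subdifferential. Each of the two entries of a false edge contributes at most $|\wT_e|V_e$. The remaining entries contribute zero. Hence
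\[
\langle\wT-\tT,\tW-\wW\rangle\le\sqrt2\,\|\wT-\tT\|_F\,|V_F| .
\]
Let $\beta$ be the vector of eigenvalues of $\tW^{1/2}(\wT-\tT)\tW^{1/2}$. The left side equals $\sum_i\beta_i^2/(1+\beta_i)\ge|\beta|^2/(1+|\beta|)$, while $\|\wT-\tT\|_F\le2K|\beta|$. So if $|V_F|$ is below a small constant, then $|\beta|\le C|V_F|\le1/2$. In that case $\lambda$ is regular and
\begin{equation}\label{eq:pert}
\|\wT-\tT\|_F+\|\wW-\tW\|_F\le C|V_F| .
\end{equation}

\paragraph{Conclusion.}
For (i), \eqref{eq:V} gives $|V|^2\le4h^2Y(\lambda)\le4/\log p$, so \eqref{eq:pert} applies. At most $Y(\lambda)$ non-edges have $T_e>\lambda-h$. Any other false edge has $|(\wW-\tW)_e|\ge\alpha h/2$, by \eqref{eq:slack}. A missing edge has $|(\wT-\tT)_e|\ge\tmin/2\ge h$. By \eqref{eq:pert}, there are at most $CY(\lambda)$ errors of these two kinds. For $\lambda\ge C_1\rho$ we have $Y(\lambda)=0$.

For (ii), \eqref{eq:V} gives $|V_F|^2\le C|F|\rho^2$, so \eqref{eq:pert} applies. The number of missing edges is at most $C|F|\rho^2/\tmin^2\le|F|/2$. Since $|(\wW-\wS)_e|\le\lambda$, we have $V_e\le|(\wW-\tW)_e|$ for every non-edge. Hence $|V|\le C|V_F|$, and \eqref{eq:V} turns this into \eqref{eq:energy}.

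For (iii), take $B\ge1$. Then $|V|\le2(A+1)h$, so $\|\wW-\tW\|_F\le C(A+1)h$. Choose $B$ so that this is less than $\alpha Bh/2$. By \eqref{eq:slack}, no $e$ with $T_e\le\lambda-Bh$ is then selected. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

We use the following case of \cite[Theorem~1.1]{zai}. Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ centered vectors in dimension one or two such that, for all $t,v$ and all integers $m\ge3$,
\[
|\E\langle\zeta_1,t\rangle^2\langle\zeta_1,v\rangle^{m-2}|\le\tfrac12m!\,(\tau|v|)^{m-2}\,\E\langle\zeta_1,t\rangle^2 .
\]
Let $S_n=n^{-1/2}\sum_i\zeta_i$, and let $\Gamma$ be a centered Gaussian vector with the same covariance. Then, for every Borel set $B$ with $\epsilon$-neighborhood $B^\epsilon$,
\[
\Pr(S_n\in B)\le\Pr(\Gamma\in B^\epsilon)+Ce^{-c\epsilon\sqrt n/\tau},
\]
and the same holds with $S_n$ and $\Gamma$ exchanged.

\paragraph{Gaussian approximation.}
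Let $v$ be indexed by the non-edges, and let $M$ be the symmetric matrix with entries $v_e/2$ on non-edges and zero elsewhere. Then $\sum_ev_e\xi_e=\langle U,M-\mathcal A^*M\rangle$. The matrix $\mathcal A^*M$ lies in the range of $\mathcal P$, so it is orthogonal to $M$. Its Frobenius norm is at most $K^4\|M\|_F$. Thus $\|M-\mathcal A^*M\|_F\asymp|v|$.

By (A4), the covariance $\Omega$ of $\sqrt n\,\xi$ has eigenvalues in $[c,C]$, and every pair of coordinates satisfies the moment condition with $\tau\le C$. Take $\epsilon=C\log p/\sqrt n\le C/\log p$, with $C$ large enough that the additive error is at most $p^{-7}$. Moving a threshold of order $\sqrt{\log p}$ by $O(\epsilon)$ changes $\bar\Phi$ by a factor $1+O(\delta)$.

\paragraph{First moment.}
The event $\{T_e>\lambda\}$ is the disjoint union of the two events $\{\pm\xi_e>\lambda(1\pm b_e)\}$. Define
\[
\nu(\lambda)=\sum_{e,\pm}\bar\Phi(\omega_{e\pm}\sqrt n\,\lambda),\qquad\omega_{e\pm}=\frac{1\pm b_e}{\sqrt{\Omega_{ee}}}\in[c,C].
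\]
The approximation above gives the bound on $\E J$. There are between $p^2/4$ and $p^2$ non-edges, so $1/p\le\nu(\lambda)\le p^{7/4}$ forces $\lambda\asymp\rho$. For $\lambda\asymp\rho$, each summand has logarithmic derivative of order $-n\lambda\asymp-1/h$. This gives the ratio bounds.

\paragraph{Second moment.}
For $e\ne e'$ and a choice of signs, we must bound $\Pr(\Gamma_1>x,\Gamma_2>y)$. Here $\Gamma_1,\Gamma_2$ are standard Gaussians with correlation $r$, where $|r|\le1-c$, and $x\le y$ are of order $\sqrt{\log p}$.

Suppose $|r|\le\log^{-2}p$. Write $\Gamma_2=r\Gamma_1+\sqrt{1-r^2}\,\Gamma'$ with $\Gamma'$ independent of $\Gamma_1$. Except on the event $\{\Gamma_1>4\sqrt{\log p}\}$, we need $\Gamma'>y-4\log^{-3/2}p$. So the probability is at most $(1+C\delta)\bar\Phi(x)\bar\Phi(y)+p^{-8}$.

Since $\|\Omega\|_{\rm op}\le C$, each $e$ has at most $C\log^4p$ partners $e'$ with larger correlation. For those, the probability is at most
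\[
\Pr(\Gamma_1+\Gamma_2>2x)=\bar\Phi\big(x\sqrt{2/(1+r)}\big)\le p^{-c}\,\bar\Phi(x).
\]
These pairs contribute at most $Cp^{-c}(\log^4p)\,\nu(\lambda)\le\delta\nu(\lambda)$ in total. Summing over all pairs completes the proof. \qed

\end{document}
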